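# Binary systems in massive scalar-tensor theories: Second post-Newtonian gravitational wave phase below the scalar emission threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive scalar field changes the inspiral of a compact binary through a Yukawa force well before scalar waves can be emitted. In this regime, the resulting gravitational wave phase has been available at leading order, and the conservative dynamics at first post-Newtonian order. We extend both to second post-Newtonian (2PN) order for nonspinning circular binaries. Our result is complete at quadratic order in the scalar charges. It holds for any mass ratio and any induced charges, and it keeps the full dependence on the ratio of the separation to the Compton wavelength. The new ingredients are the two-loop scalar Lagrangian and the 2PN mass quadrupole, which we derive with effective field theory methods. The phase is given as one integral over explicit functions. At 2PN order it is no longer exponentially screened at large separation, but joins onto a tidal term generated by the scalar clouds.

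## I. Introduction

Since GW170817 [1], neutron star inspirals have been used to search for forces beyond General Relativity (GR). A massive scalar field is a natural candidate, because its finite range can hide it from solar system and pulsar tests [2]. Such a field acts in two ways. It adds a Yukawa force once the separation $r$ falls to $1/m_s$, and it is radiated once the orbital frequency $\omega$ approaches $m_s$. Since $\omega r\ll1$, the force sets in first. For $m_s\sim10^{-11}\,$eV, a scale of interest for scalarized neutron stars [3], $\omega$ stays below $m_s$ during the whole inspiral.

Leading-order radiation in these theories was studied in Refs. [4]. The work closest to ours is that of Diedrichs, Schmitt and Sagunski [5]. They obtained the 1PN Lagrangian and the TaylorF2 phase through 0PN order. This is next-to-leading order for dipole emission, but leading order below the emission threshold. More recently, the 1PN dynamics was derived in massive scalar-Gauss-Bonnet gravity [6], and inspirals in that theory were modeled with the leading term of each multipole [7]. Scattering with a massive mediator has been computed to second post-Minkowskian order [8]. For massless scalars, the tensor waveform has long been known at 2PN order [9, 10]. To our knowledge, neither the 2PN dynamics nor the 2PN flux has been obtained for a finite range.

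In this work we derive both for circular orbits, without expanding in $m_sr$. This advances the phase below threshold by two full PN orders. We work at quadratic order in the scalar charges, where scalar self-interactions do not contribute. The emission terms of Ref. [5], which matter for $\omega\gtrsim m_s$, are not improved here.

Section II defines the theory and Sec. III the effective field theory (EFT). Section IV gives the conservative dynamics and the power loss. The phase and its checks follow in Sec. V. The appendixes discuss renormalization and contain the computation of all terms.

We set $G=c=\hbar=1$ and use the signature $(-,+,+,+)$.

## II. Scalar-Tensor Theory

In the Einstein frame we consider

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2(\nabla\phi)^2-2m_s^2\phi^2\right]-\sum_{a=1,2}\int d\tau_a\left(M_a-Q_a\phi+\tfrac12\beta_aM_a\phi^2\right),\tag{1}
$$

with scalar charges $Q_a=\alpha_aM_a$. We keep all terms quadratic in the $\alpha_a$ and treat the $\beta_a$ as quantities of order one. Higher powers of $\phi$, in the potential or on the worldlines, start at cubic order in the charges. Worldline operators with derivatives are redundant or start at 3PN order [11].

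The parameters are renormalized ones. $M_a$ is the Keplerian mass of the isolated body. Its charge is defined by the falloff in the harmonic radius $s$,

$$
\phi\to Q_a\,\Gamma(1+M_am_s)\,(2m_ss)^{-M_am_s}\,\frac{e^{-m_ss}}{s}.\tag{2}
$$

The departure from a pure Yukawa falloff is discussed in Ref. [12]. The parameters of Ref. [5] are $\sqrt8\,q_a=-Q_a(1-\gamma_EM_am_s+\dots)$ and $16p_a=\beta_aM_a$ at leading order.

We write $M=M_1+M_2$, $X_a=M_a/M$, $X_{12}=X_1-X_2$, $\nu=X_1X_2$, $\mu=\nu M$ and $\alpha_{12}=\alpha_1\alpha_2$. The expansion variables are

$$
\gamma=M/r,\qquad v=\omega r,\qquad x=(M\omega)^{2/3},\qquad z=m_sr .
$$

## III. Effective Field Theory Approach

**Separation of scales.** We expand in $\gamma\sim v^2$ at fixed $z$, so that $\omega\ll m_s$. A harmonic $k\omega$ of the scalar can propagate only if $k>z/v$. This requires a multipole of order at least $z/v$, which lies beyond any fixed PN order. The scalar therefore has only potential modes, and it is confined to the near zone.

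The binary and its scalar field thus form an ordinary PN source of gravitational waves. Through 2PN order, the only hereditary effect in the flux is the quadrupole tail factor $1+4\pi x^{3/2}$ [13]. The scalar changes this factor only through the total energy, which is a 2.5PN effect.

**Power counting.** Integrating out the potential modes [14] gives $L=L_{\rm GR}+L_\phi$. The gauge-fixed gravitational action is stationary on the GR metric of the two worldlines. At quadratic order in the charges, $L_\phi$ is therefore the action of a test scalar on that metric.

We evaluate $L$ on rigidly rotating configurations $\mathbf y_a=b_a\mathbf n$, with

$$
b_1=X_2r+\zeta,\qquad b_2=-X_1r+\zeta .
$$

The velocities are $\mathbf v_a=\omega b_a\boldsymbol\lambda$, with squares $w_a=\omega^2b_a^2$. The accelerations along $\mathbf n$ are $a_a=-\omega^2b_a$. The orbit and its energy follow from

$$
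\partial_rL=\partial_\zeta L=0,\qquad E=\omega\,\partial_\omega L-L .\tag{3}
$$

A multipole moment is the term of $L$ linear in an external radiation field [15]. We compute these terms without using Eq. (3), in the same gauge as $L$. The stress-energy of the scalar first enters the moments at 1PN order. Hence two-loop integrals occur only in the static part of $L_\phi$.

## IV. Construction of the EFT at 2PN Order

### A. Action Expansion

Let $\mathbf s_a=\mathbf x-\mathbf y_a=s_a\mathbf n_a$, $U=\sum_aM_a/s_a$ and $\langle\,\cdot\,\rangle=\int d^3x\,(\cdot)/4\pi$.

**Pure GR.** We use harmonic gauge and the Kaluza-Klein form of the metric [16, 17],

$$
ds^2=-e^{-2V}(dt+4V_idx^i)^2+e^{2V}(\delta_{ij}+4W_{ij}-4\delta_{ij}W_{kk})\,dx^idx^j .
$$

Each worldline contributes $-M_aN_a$, where $N_a=d\tau_a/dt$ is

$$
\begin{aligned}
N={}&1-\tfrac12w-\tfrac18w^2-\tfrac1{16}w^3-V\left(1+\tfrac32w+\tfrac78w^2\right)+V^2\left(\tfrac12-\tfrac94w\right)-\tfrac16V^3\\
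&+4V_iv^i\left(1+\tfrac12w-V\right)-2(W_{ij}-\delta_{ij}W_{kk})v^iv^j .
\end{aligned}\tag{4}
$$

The bulk vertices needed at 2PN order are

$$
\left\langle2V\dot V^2+4V_i\dot V\partial_iV+2W_{ij}\partial_iV\partial_jV-8V\left[(\nabla\times\mathbf V)^2+(\nabla\cdot\mathbf V)^2\right]\right\rangle .\tag{5}
$$

To the order required in $L_\phi$, the potentials are

$$
\begin{gathered}
V=\sum_aM_a\left[\frac{1-U(\mathbf y_a)+\frac32w_a}{s_a}+\tfrac12\partial_t^2s_a\right],\qquad V_i=\sum_a\frac{M_av_a^i}{s_a},\\
\nabla^2W_{ij}=-4\pi\sum_aM_av_a^iv_a^j\,\delta^3(\mathbf s_a)-\partial_iU\partial_jU+\tfrac12\delta_{ij}(\nabla U)^2 .
\end{gathered}\tag{6}
$$

**Scalar sector.** Here and in the appendixes we measure lengths in units of $1/m_s$, so that $r=z$. Define $K=1-\nabla^2$, $Y(s)=e^{-s}/s$ and $Z(s)=K^{-1}Y=e^{-s}/2$. A subscript $a$ means the argument $s_a$. Without a subscript, the argument is $z$.

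On the above metric, the bulk scalar Lagrangian is

$$
\tfrac12\left\langle(1+4U)\dot\phi^2+8V_i\dot\phi\,\partial_i\phi-(\delta_{ij}-4W_{ij})\partial_i\phi\,\partial_j\phi-(1+2\mathcal U)\phi^2\right\rangle ,
$$

with $\mathcal U=V+U^2-2W_{kk}$. The trace of Eq. (6) gives $W_{kk}=\frac14U^2+\sum_aM_a[w_a-\frac12U(\mathbf y_a)]/s_a$, so that

$$
\mathcal U=\sum_aM_a\left[\frac{1-\frac12w_a}{s_a}+\tfrac12\partial_t^2s_a\right]+\tfrac12U^2 .
$$

We first set $\beta_a=0$. Second-order perturbation theory around $K$ then yields

$$
\begin{aligned}
L_\phi^{(0)}={}&\tfrac12\sum_aQ_aN_a\varphi(\mathbf y_a)+\tfrac12\langle\dot\varphi^2\rangle-\langle\mathcal U\varphi^2\rangle+\tfrac12\langle\Sigma K^{-1}\Sigma\rangle\\
&+2\langle U\dot\varphi^2+2V_i\dot\varphi\,\partial_i\varphi+W_{ij}\partial_i\varphi\,\partial_j\varphi\rangle+L_{\rm ct},
\end{aligned}\tag{7}
$$

where $\varphi=\sum_aQ_aN_aY_a$ and $\Sigma=\ddot\varphi+2U\varphi$. The counterterms $L_{\rm ct}$ are given in Appendix A.

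The renormalized field on worldline $a$ is $N_a^{-1}\partial L_\phi^{(0)}/\partial Q_a$. Through 2PN order, the induced charges therefore add

$$
L_\beta=-\sum_a\frac{\beta_aM_a}{2N_a}\left(\frac{\partial L_\phi^{(0)}}{\partial Q_a}\right)^2+\beta_1\beta_2M_1M_2Q_1Q_2Y^3 .\tag{8}
$$

### B. Conservative Dynamics

**GR contribution.** On our configurations, the 2PN Lagrangian of Ref. [17] becomes

$$
\begin{aligned}
\frac{L_{\rm GR}}\mu={}&\frac{v^2}2+\gamma+\frac{1-3\nu}8v^4+\frac{3+\nu}2\gamma v^2-\frac{\gamma^2}2+\frac{\omega^2\zeta^2}{2\nu}+\frac{X_{12}}2v^2(\gamma-v^2)\frac\zeta r\\
&+\frac{1-5\nu+5\nu^2}{16}v^6+\frac{7-33\nu-\nu^2}8\gamma v^4+\frac{7+\nu}4\gamma^2v^2+\frac{1+4\nu}2\gamma^3 .
\end{aligned}\tag{9}
$$

Further $\zeta$-dependent terms do not affect our order. Equation (3) gives $\zeta=O(\gamma^2r)$ and the standard relations [13]

$$
\begin{aligned}
v^2&=\gamma\left[1+(\nu-3)\gamma+\left(6+\tfrac{41}4\nu+\nu^2\right)\gamma^2\right],\\
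\gamma&=x\left[1+\left(1-\tfrac\nu3\right)x+\left(1-\tfrac{65}{12}\nu\right)x^2\right].
\end{aligned}\tag{10}
$$

From now on, $r$, $\gamma$ and $z$ in final results refer to this GR orbit.

**Scalar field contribution.** With the exponential integral $E_1$, the one-loop terms are built from

$$
\begin{aligned}
\Phi&=\frac{e^zE_1(2z)+e^{-z}(\ln2z+\gamma_E)}{2z},&\chi&=\frac{\Phi'+Y+Z}z,\\
\theta&=E_1(2z)-\frac{e^{-2z}}{2z},&\psi&=\frac{1-(1+2z)e^{-2z}}{12z^3}.
\end{aligned}\tag{11}
$$

We write $L_\phi=\mu\gamma\mathcal L$, with

$$
\mathcal L=\alpha_{12}\mathcal L_{12}+\frac{X_1}{X_2}\alpha_1^2\mathcal L_{11}+\frac{X_2}{X_1}\alpha_2^2\mathcal L_{22}+\mathcal L_\beta .\tag{12}
$$

The evaluation of Eq. (7) in Appendix C1 gives

$$
\begin{aligned}
\mathcal L_{12}={}&e^{-z}\left[1-\gamma-\frac{1-\nu}2v^2+\frac{X_{12}}2v^2\frac\zeta r\right]-2\gamma z^2\Phi\\
&-\frac{v^4}8\left(1-6\nu+\nu^2+\frac\nu z\right)e^{-z}+\gamma v^2\left[\frac{\nu-3}2e^{-z}+(1-\nu)z^2\Phi+2\nu z^2\chi\right]\\
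&+\gamma^2\left[\left(\tfrac12+2\nu\right)e^{-z}+2z^2\Phi+(1-2\nu)z^3\Xi+\nu z^3C\right],
\end{aligned}\tag{13}
$$

$$
\begin{aligned}
\mathcal L_{11}={}&-X_2\gamma z^2\theta+\frac{X_2^2v^4}{16z}+\gamma^2\left[2X_2^2z^2\theta+\nu z^3A+X_2^2z^3B\right]\\
&+X_2\gamma v^2\left[\frac{3X_2^2-2X_2-1}6z^2\theta+\frac{X_2-4}2z^2\psi-\frac{e^{-2z}}2\right],
\end{aligned}\tag{14}
$$

and $\mathcal L_{22}$ follows by $1\leftrightarrow2$. Inserting these into Eq. (8), we obtain

$$
\begin{aligned}
\mathcal L_\beta={}&\alpha_{12}\beta_1\beta_2\nu\gamma^2e^{-3z}+\sum_{1\leftrightarrow2}\beta_1\Big\{2\gamma^2z^2e^{-z}\left(\alpha_{12}\nu\theta+\alpha_2^2X_2\Phi\right)\\
&-\tfrac12\alpha_2^2X_2\gamma e^{-2z}\left[1-(2-X_2)\gamma-\left(1-\nu-\tfrac12X_2^2\right)v^2\right]\Big\}.
\end{aligned}\tag{15}
$$

Let $\Lambda(u)=\ln|(u+1)/(u-1)|$, and let $I_0$ be the modified Bessel function. The four two-loop functions are

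$$
\Xi=\frac12\int_1^\infty du\,\Lambda^2e^{-zu}+\frac{4e^zE_1(2z)}{3z}+\frac{(1+z)e^{-z}}{3z^3},\tag{16}
$$

$$
\begin{aligned}
C={}&\frac4{z^3}\left[(z+2)\Phi+(z-1)e^{-z}+(z-2)e^zE_1(2z)\right]\\
&-\frac2z\int_1^\infty\frac{du}u\Lambda e^{-zu}+\frac8{\pi z}\int_0^\infty dk\,\frac{\sin kz\,\arctan^2k}{k(1+k^2)}\\
&+\int_1^\infty d\xi\int_{-1}^1\frac{d\eta}{\xi+\eta}\left\{e^{z\eta}E_1(z\xi+z)+e^{-z\xi}\left[\ln\frac{\xi+1}{1-\eta}-E_1(z-z\eta)\right]\right\},
\end{aligned}\tag{17}
$$

$$
A=4\int_z^\infty ds\left(1-\frac sz\right)e^{-s}\Phi(s)+\frac{8z+5}{3z}\theta+\frac{2e^{-2z}}{3z^2}+\frac{1-e^{-2z}}{6z^4},\tag{18}
$$

$$
\begin{aligned}
B={}&\frac14\int_1^\infty du\,\Lambda^2e^{-2zu}I_0\big(2z\sqrt{u^2-1}\big)\\
&+\frac1{2z^3}\int_0^\infty du\,e^{-2zu}\left\{\frac{(1+zu)^2}{u^2}\left[\frac{(u^2-1)\Lambda}{4u^3}+\frac1{2u^2}-\frac13\right]-\frac{z^2\Lambda}{2u}\right\}.
\end{aligned}\tag{19}
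$$

All of these integrals converge for $z>0$. Through 1PN order, $L_\phi$ agrees with Ref. [5] at vanishing cubic coupling.

**Modified Kepler relation.** At fixed $\omega$, the scalar shifts the orbit by $\delta r=r\Delta$ and $\delta\zeta$. We linearize Eq. (3) around the GR orbit, where

$$
\partial_\zeta^2L_{\rm GR}=M\omega^2,\qquad\partial_r\partial_\zeta L_{\rm GR}=-\tfrac32\mu X_{12}\gamma\omega^2 .
$$

At leading order $\Delta=\frac13\alpha_{12}(1+z)e^{-z}$, and the $\zeta$ equation then gives

$$
\delta\zeta=\tfrac12\nu X_{12}\,\alpha_{12}\,\gamma\,ze^{-z}\,r .\tag{20}
$$

The $r$ equation gives the 2PN Kepler relation,

$$
\Delta=\frac{-\mathcal D\mathcal L+\frac34\nu X_{12}^2\alpha_{12}\gamma^2ze^{-z}}{3-\frac12(9+7\nu)\gamma+\frac18(81+241\nu+5\nu^2)\gamma^2},\qquad\mathcal D=z\partial_z+v\partial_v-\gamma\partial_\gamma-1 .\tag{21}
$$

The denominator is $r^2\partial_r^2L_{\rm GR}/\mu\gamma$. After applying $\mathcal D$, one sets $\zeta=0$, eliminates $v$ with Eq. (10), and drops terms beyond $\gamma^2$ at fixed $z$.

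**Binding energy.** Since $L_{\rm GR}$ is stationary on the GR orbit, the shifts do not affect the on-shell value of $L$ at first order. Hence

$$
\delta E=\mu\left(\frac23x\frac d{dx}-1\right)(\gamma\mathcal L).\tag{22}
$$

Here $\mathcal L$ is evaluated on the GR orbit and truncated in the same way. The derivative also acts on $z=Mm_s/\gamma(x)$.

### C. Radiation

**Mass quadrupole.** Let $H=x_n^2-x_\lambda^2$, where $x_n=\mathbf x\cdot\mathbf n$ and $x_\lambda=\mathbf x\cdot\boldsymbol\lambda$, and let $R=|\mathbf x|$. The external field conjugate to the quadrupole $I_{22}=I_{nn}-I_{\lambda\lambda}$ of Ref. [13] is

$$
\begin{aligned}
\mathcal V&=H+\tfrac1{14}R^2\ddot H+\tfrac1{504}R^4\partial_t^4H,\\
\mathcal V_i&=-\tfrac1{21}\left(1+\tfrac1{18}R^2\partial_t^2\right)\big(5x_i\dot H-R^2\partial_i\dot H\big),\\
\mathcal W_{ij}&=\tfrac5{108}\left[x_ix_j\ddot H-\tfrac17R^2\big(\delta_{ij}\ddot H+2x_{(i}\partial_{j)}\ddot H\big)+\tfrac1{35}R^4\partial_{ij}\ddot H\right].
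\end{aligned}\tag{23}
$$

These fields are added to $V$, $V_i$ and $W_{ij}$, and $U\to U+H$ in all nonlinear terms. The gravitational sector (Appendix C3) gives

$$
\begin{aligned}
\frac{I_{22}^{\rm GR}}{\mu r^2}={}&1+\frac{19}{42}(1-3\nu)v^2-(1-2\nu)\gamma+X_{12}\left(2\gamma-\frac{38}{21}v^2\right)\frac\zeta r\\
&+\frac{515}{1512}(1-5\nu+5\nu^2)v^4-\frac{185+917\nu-58\nu^2}{126}\gamma v^2-\frac{1+17\nu}2\gamma^2 .
\end{aligned}\tag{24}
$$

On the orbit (10), this equals

$$
1-\frac{23-27\nu}{42}\gamma-\frac{4513+19591\nu-1219\nu^2}{1512}\gamma^2,
$$

which is the known 2PN moment [18].

The scalar sector adds $\mu r^2\gamma\,\mathcal I$, with $\mathcal I$ decomposed as in Eq. (12). From Appendix C2,

$$
\begin{aligned}
\mathcal I_{12}={}&-e^{-z}\left[1-2\nu+\tfrac13(1-3\nu)z\right]\\
&+v^2e^{-z}\left[\frac{2-5\nu}{10z}-\frac{239}{630}+\frac{14\nu}9+\frac{29\nu^2}{63}+z\left(\frac{157}{630}-\frac{68\nu}{63}+\frac{115\nu^2}{126}\right)\right]\\
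&+\gamma\Big\{6\Phi-18\chi+\left(\tfrac43-2\nu\right)z^2\Phi+\left[4\nu+\left(2\nu-\tfrac23\right)z^2\right]z^2\chi\\
&\qquad+e^{-z}\left[\tfrac16(2z^3+4z^2+z-4)-\nu(z^3+2z^2+9z+9)\right]\Big\},
\end{aligned}\tag{25}
$$

$$
\begin{aligned}
\mathcal I_{11}=\frac{X_2^2v^2}{4z}+X_2\gamma\Big\{&\left(X_2^2-\tfrac23X_2+\tfrac{13}{15}\right)z^2\theta+\left(\tfrac95-X_1z^2\right)\psi-\frac1{4z}\\
&+e^{-2z}\left[\frac{3\nu-1}6z-\frac1{30}-\frac1{20z}\right]\Big\}.
\end{aligned}\tag{26}
$$

Equation (8) then yields

$$
\mathcal I_\beta=\sum_{1\leftrightarrow2}\tfrac12\beta_1\alpha_2^2X_2\gamma e^{-2z}\left[2-4\nu-X_2^2+\tfrac23(1-3\nu)z\right].\tag{27}
$$

Varying Eq. (24) with Eqs. (20) and (21) and adding the scalar part, we find

$$
\begin{aligned}
\delta\ln I_{22}={}&2\Delta\left[1+\frac{40-99\nu}{42}\gamma-\frac{2056-21569\nu-20080\nu^2}{5292}\gamma^2\right]\\
&+\gamma\mathcal I\left[1+\frac{23-27\nu}{42}\gamma\right]+\frac2{21}\nu X_{12}^2\alpha_{12}\gamma^2ze^{-z}.
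\end{aligned}\tag{28}
$$

**Higher multipoles.** The mass octupole ($m=1,3$) and the current quadrupole are needed to relative 1PN order. With $\kappa_m=\frac32-\frac16m^2$, Appendix C4 gives

$$
\begin{aligned}
\delta\ln I_{3m}&=\Delta\left\{3+\left[1-\nu+2\kappa_m(1-2\nu)\right]\gamma\right\}-\alpha_{12}\gamma e^{-z}\left[1-\nu+\left(\tfrac14+\nu\right)z\right],\\
\delta\ln J_{21}&=\Delta\left[3-\tfrac1{14}(17+29\nu)\gamma\right]-\alpha_{12}\gamma e^{-z}\left[1-\tfrac12\nu+\tfrac32\nu z\right].
\end{aligned}\tag{29}
$$

The $(3,2)$, $(4,2)$ and $(4,4)$ moments are needed only at leading order. They scale as $r^4$ and so change by $4\Delta$.

**Power loss.** In units of $\frac{32}5\nu^2x^5$, the GR flux is $F=1-(\frac{1247}{336}+\frac{35}{12}\nu)x+\dots$, and its subleading modes are [13]

$$
\begin{aligned}
F_{33}&=\tfrac{1215}{896}X_{12}^2x\,[1-(8-4\nu)x],&F_{31}&=\tfrac1{8064}X_{12}^2x\left[1-\tfrac13(16+4\nu)x\right],\\
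F_{21}&=\tfrac1{36}X_{12}^2x\left[1-\tfrac1{14}(17-20\nu)x\right],&F_{32}+F_{42}+F_{44}&=\tfrac{9280}{3969}(1-3\nu)^2x^2 .
\end{aligned}
$$

The relative change of the flux is twice the average of the relative changes of the moments, weighted by $F_{\ell m}/F$. The tail alters these weights only at 2.5PN order. We obtain

$$
\begin{aligned}
\frac{\delta F}F={}&\Delta\left[4+\left(\frac{1105}{168}-\frac{41\nu}2\right)\gamma-\frac{4617433-29404872\nu+10780560\nu^2}{508032}\gamma^2\right]\\
&+2\gamma\mathcal I\left[1+\frac{23-27\nu}{42}\gamma\right]+X_{12}^2\alpha_{12}\gamma^2e^{-z}\,\frac{(493-10832\nu)z-5636\nu}{2016}.
\end{aligned}\tag{30}
$$

## V. Gravitational Wave TaylorF2 Phase

In the stationary phase approximation, the phase at frequency $f=\omega/\pi$ obeys $d^2\Psi/d\omega^2=-2(dE/d\omega)/F$ [19]. We linearize this equation and integrate twice. The two integration constants only redefine the time and phase of coalescence. This leads to our main result, $\Psi=\Psi_{\rm GR}+\delta\Psi$, with

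$$
\boxed{\;\delta\Psi(x)=\frac5{32\nu}\int_0^xdx'\,\frac{x^{3/2}-x'^{3/2}}{x'^5}\,\tau(x')\left[\frac{d\,\delta E/dx}{dE_{\rm GR}/dx}-\frac{\delta F}F\right]_{x'}\;}\tag{31}
$$

Here $\delta E$ and $\delta F/F$ are given by Eqs. (22) and (30), and the GR factors are [13, 19]

$$
\begin{aligned}
\frac{dE_{\rm GR}}{dx}&=-\frac\mu2\left[1-\frac{9+\nu}6x-\frac{81-57\nu+\nu^2}8x^2\right],\\
\tau&=1+\left(\frac{743}{336}+\frac{11\nu}4\right)x-4\pi x^{3/2}+\left(\frac{3058673}{1016064}+\frac{5429\nu}{1008}+\frac{617\nu^2}{144}\right)x^2 .
\end{aligned}
$$

At fixed $z$, the neglected terms in the integrand are of relative order $x^{5/2}$ or of higher order in the charges. The correction can be added to a GR template of any order. We now examine three limits.

**Leading order.** The bracket in Eq. (31) reduces to $-\frac23\alpha_{12}(1+z+2z^2)e^{-z}$. Integration reproduces the incomplete gamma functions of $\Psi_E^{\rm 0PN}$ in Ref. [5], whose parameter is $\bar Q=\alpha_{12}/8$.

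**Long range.** The $z^0$ terms of the small-$z$ expansion must give the instantaneous dynamics of the massless theory. For $z\to0$ we have $z^3\Xi\to\frac13$, $z^3C\to4$, $z^3A\to\frac13$ and $z^3B\to0$. For $\beta_a=0$, the $z^0$ terms are

$$
\Delta=\alpha_{12}\left[\frac13+\frac{2\nu}9x-\left(\frac23-\frac{7\nu}3-\frac{2\nu^2}{27}\right)x^2\right]+\frac{x^2}3\sum_a\alpha_a^2X_a^2,
$$

$$
\frac{x^2\,\delta I_{22}}{\mu M^2}=\alpha_{12}\left[\frac23-\frac{130-110\nu}{63}x-\frac{2101+2155\nu-2047\nu^2}{756}x^2\right]+\frac{x^2}3\sum_a\alpha_a^2(X_a-2\nu).
$$

Reference [10] uses the frequency variable $x(1+\alpha_{12})^{2/3}$ and the parameters $\bar\gamma=-2\alpha_{12}$, $\bar\delta_a=\alpha_a^2$ and $\bar\beta_1=\frac12\beta_1\alpha_2^2$ at our order. The first expression agrees with its Eq. (25b), as do our terms containing $\beta_a$. The second reproduces its $(2,2)$ amplitude, including the terms $-\bar\gamma[\frac23x+\frac1{21}(1+74\nu)x^2]$. No massless scalar-tensor result was used as input.

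**Short range.** For $z\gg1$, the terms through 1PN order decay exponentially, but the 2PN terms do not. Up to exponentially small terms, $\psi=1/(12z^3)$ and $A=1/(6z^4)$, while

$$
B=\frac1{16z^4}+\frac3{40z^6}+O(z^{-8}).
$$

On the orbit, the $1/z$ terms cancel in $\mathcal L_{11}$. They also cancel in $\delta\ln I_{22}$, between $\Delta$ and $\mathcal I_{11}$. Both cancellations are required by the equivalence principle. What remains from body 1 is

$$
L_\phi\simeq\frac32\frac{\lambda_1^{\rm cloud}M_2^2}{r^6},\qquad\delta\ln I_{22}\simeq\frac{3(1+2X_2)}{X_1}\frac{\lambda_1^{\rm cloud}}{r^5},\qquad\lambda_a^{\rm cloud}=\frac{Q_a^2}{20m_s^3}.
$$

These two separately computed quantities describe a single tidal deformability. Equation (31) therefore tends to the tidal phase of Ref. [20],

$$
\delta\Psi\simeq-\frac{9x^{5/2}}{16\nu M^5}\sum_{1\leftrightarrow2}\left(1+12\frac{X_2}{X_1}\right)\frac{Q_1^2}{20m_s^3}.\tag{32}
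$$

This also shows that the integral (31) converges at $x'=0$. Tidal responses of massive scalar configurations have been studied in other settings [21]. Here the response arises from the point-particle action alone, and Eq. (31) continues it into the regime where the companion lies inside the cloud.

## VI. Conclusions

We have obtained the Kepler relation, binding energy, power loss and TaylorF2 phase of circular binaries in massive scalar-tensor theory through 2PN order. The results hold below the scalar emission threshold and at quadratic order in the charges. They keep the full dependence on $m_sr$ and on the mass ratio, and they include the induced charges.

The 2PN terms change the early inspiral qualitatively. They contain the first scalar effect that is not exponentially screened. This effect is present even if only one body is charged, as in a neutron star-black hole binary.

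Two extensions remain open. Terms cubic in the charges require the scalar self-interaction at two loops. A 2PN phase above threshold requires the dipole flux three orders beyond its leading term.

## Appendix A: Renormalization and Validity

We use dimensional regularization, in which $Y(0)=-1$. The flat self-energy is removed by $L_{\rm ct}=\frac12\sum_aQ_a^2N_a$. This is the mass shift found in Refs. [5, 8].

Logarithmic divergences occur in three places.

1. Terms of order $Q_a^2M_a$ are local on worldline $a$. By covariance they are proportional to $N_a$ through our order, also in the external field. They are removed by the next order of the mass counterterm.
2. In the $Q_1^2M_1M_2$ term, the divergence multiplies $1/r$ and is removed by the same counterterm. Since $M_1$ is the Keplerian mass, no $1/r$ term survives at large $z$. This fixes the finite part.
3. In the $Q_1Q_2M_1^2$ term, the divergence multiplies $Y$. Its finite part is fixed by Eq. (2).

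The worldline mass in Eq. (1) is expanded around the value of $\phi$ on the isolated body. Self-contractions of the $\beta_a$ vertex are then part of $Q_a$ and $\beta_a$, and their $r$-dependent remainder is of higher order than Eq. (8).

The expansion requires $\omega\ll m_s$ and is not uniform as $z\to0$. Indeed, the $v^4/z$ terms of $L_\phi$ reduce there to the $\omega^4$ term of the dipole self-energy $\frac16(\sum_aQ_ab_a)^2(m_s^2-\omega^2)^{3/2}$, which has a branch point at threshold. At large $z$, the exponentially small terms are expanded in $Mm_s\ln z$. The tidal response of the bodies themselves must be added separately.

## Appendix B: Master Integrals

We use spheroidal coordinates $s_{1,2}=z(\xi\pm\eta)/2$, for which $\langle F\rangle=\frac z4\int d\xi\,d\eta\,s_1s_2F$ after azimuthal averaging. $P_\ell$ denotes the Legendre polynomial of $\mathbf n\cdot\mathbf n_1$.

**Mixed integrals.** Let $\Phi_\ell^k=\langle Y_1Y_2s_1^kP_\ell\rangle$. The function $(-1)^\ell\Phi_\ell^k$ is the decaying solution of

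$$
-F''-\frac2zF'+\left[1+\frac{\ell(\ell+1)}{z^2}\right]F=z^kY
$$

without a $z^{-\ell-1}$ singularity. With $\kappa=\Phi-3\chi$, the relations $\Phi'=z\chi-Y-Z$ and $z\chi'=\kappa-Z$ verify the following values:

$$
\begin{gathered}
\Phi_0^{-1}=\Phi,\qquad\Phi_0^0=Z,\\
\Phi_1^{-2}=-\tfrac12Y,\qquad\Phi_1^{-1}=z\chi-Z,\qquad\Phi_1^0=-z\chi,\qquad\Phi_1^1=-\tfrac12zZ,\\
\Phi_2^{-1}=\kappa,\qquad\Phi_2^0=Z-3\kappa,\qquad\Phi_2^1=3\kappa+\left(\tfrac z2-1\right)Z,\qquad\Phi_2^2=\tfrac13z^2Z .
\end{gathered}
$$

An extra factor $s_1+s_2=z\xi$ in the integrand acts on $\Phi_\ell^k$ as $k+1-z\partial_z$.

**Self integrals.** The Legendre expansion of $1/s_2$ gives

$$
\Theta_\ell^k=\langle Y_1^2s_1^kP_\ell/s_2\rangle=\frac{(-1)^\ell}{2\ell+1}\int_0^\infty ds\,e^{-2s}s^k\frac{\min(s,z)^\ell}{\max(s,z)^{\ell+1}} .
$$

In particular,

$$
\begin{aligned}
\Theta_0^0&=\frac1{2z}+\theta,&\Theta_0^1&=\frac{1-e^{-2z}}{4z},\\
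\Theta_1^1&=-z\left(\frac\theta3+\psi\right),&\Theta_1^2&=\frac{e^{-2z}}4-\frac32z\psi,\\
\Theta_2^2&=\frac15\left[z^2\theta+9\psi-\frac{2z+3}{2z}e^{-2z}\right],&\Theta_2^3&=\frac92\psi-\frac{z^2+2z+3}{4z}e^{-2z}.
\end{aligned}
$$

**Polynomial insertions.** Let $Z^{(j)}=K^{-j}Y$, so that $Z^{(2)}=(1+z)e^{-z}/8$. For a polynomial $p$, first-order perturbation of the heat kernel gives

$$
\langle Y_a\,p\,Y_b\rangle=\sum_{k\ge0}(k+1)Z^{(k+1)}\int_0^1d\sigma\,[\sigma(1-\sigma)]^k\,(\nabla^{2k}p)\big(\mathbf y_b+\sigma(\mathbf y_a-\mathbf y_b)\big),\tag{B1}
$$

with $Z^{(k+1)}$ evaluated at $|\mathbf y_a-\mathbf y_b|$. For harmonic $H$, it follows that $K^{-1}(HY_a)=Z_a\bar H_a$, where $\bar H_a$ is the mean of $H$ on the segment from $\mathbf y_a$ to $\mathbf x$. In the same way,

$$
\langle Y_aHZ_b\rangle=2Z^{(2)}\int_0^1d\sigma\,\sigma H .
$$

Derivatives of $Y_a$ are written as derivatives with respect to $\mathbf y_a$.

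**Coulomb insertions.** The Green function of $K+2g/s$, normalized to $Y$ at $g=0$, is [22]

$$
\int_1^\infty du\,e^{-g\Lambda(u)}e^{-(s+s')u}\,I_0\Big(\sqrt{2(ss'+\mathbf s\cdot\mathbf s')(u^2-1)}\Big).\tag{B2}
$$

Its first-order term has a closed form. With $x_\pm=s_2+z\pm s_1$,

$$
K^{-1}\frac{Y_1}{s_2}=\frac{e^{s_1}E_1(x_+)+e^{-s_1}\left[\ln(x_+/x_-)-E_1(x_-)\right]}{2s_1}.\tag{B3}
$$

This can be verified by applying $K$. The right side is regular at $x_-=0$ and equals $\Theta_0^0$ at $s_1=0$.

## Appendix C: Computation of the Diagrams

### 1. Conservative Dynamics

**Worldline factors and flat kernel.** Equations (4) and (6) give $N_1=\sqrt{1-w_1}\,(1-\epsilon_1)$, with

$$
\epsilon_1=X_2\gamma\left[1-\left(X_1+\tfrac12X_2\right)\gamma+\left(2-\tfrac12X_1\right)v^2\right].
$$

Set $u_{ab}=\omega^2b_ab_b$. The terms of Eq. (7) with no bulk potential are

$$
\tfrac12\sum_{a,b}Q_aQ_bN_aN_b\left[Y\left(1+\tfrac12u_{ab}+\tfrac38u_{ab}^2\right)+\tfrac14\omega^2u_{ab}Z\right].
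$$

For $a\ne b$, these give all terms of Eq. (13) that are explicitly proportional to $e^{-z}$. For $a=b=1$, together with $L_{\rm ct}$, they give $Q_1^2[\frac12\sqrt{1-w_1}\,(\epsilon_1-\epsilon_1^2)+\frac1{16}a_1^2]$.

**One bulk potential.** These terms combine into

$$
-\langle U\varphi^2\rangle+\sum_cM_c\left\langle\frac{w_c\varphi^2}{2s_c}-\frac{\varphi^2\partial_t^2s_c}2+\frac{2(\dot\varphi+\mathbf v_c\cdot\nabla\varphi)^2}{s_c}+\frac{2\varphi K^{-1}\ddot\varphi}{s_c}\right\rangle .
$$

We use $2\ddot Z_a=Y_a[a_a\,\mathbf n\cdot\mathbf s_a-w_a+(1+s_a)(\mathbf v_a\cdot\mathbf n_a)^2]$. The integrals of Appendix B then give

$$
\begin{aligned}
\langle Y_2(2\ddot Z_1/s_1-Y_1\partial_t^2s_1)\rangle&=-2za_1\chi-w_1(\Phi+\chi),\\
2\langle Y_1\ddot Z_2/s_1\rangle&=(\chi-\Phi)(w_2-za_2).
\end{aligned}
$$

At $\zeta=0$ we have $za_1=-X_2v^2$ and $za_2=X_1v^2$. Summing over both masses, the coefficient of $Q_1Q_2$ is $M[-2N_1N_2\Phi+\nu v^2(\Phi+2\chi)]$.

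The coefficient of $Q_1^2M_2$ is

$$
\left(\tfrac12w_2-N_1^2\right)\Theta_0^0-\tfrac12\langle Y_1^2\partial_t^2s_2\rangle+2v^2\langle(\partial_\lambda Y_1)^2/s_2\rangle+2\langle Y_1\ddot Z_1/s_2\rangle,
$$

where

$$
\begin{aligned}
\langle Y_1^2\partial_t^2s_2\rangle&=\left(\frac1{2z}+\frac{2\theta}3-\psi\right)(w_2-za_2),\\
\langle(\partial_\lambda Y_1)^2/s_2\rangle&=-\frac1{2z}-\frac\theta3-\psi-\frac{e^{-2z}}{4z^2},\\
2\langle Y_1\ddot Z_1/s_2\rangle&=-za_1\left(\frac\theta3+\psi\right)-w_1\left(\frac1{4z}+\frac{2\theta}3+\frac\psi2\right).
\end{aligned}
$$

The explicit $1/z$ terms cancel the $\epsilon_1$ terms of the flat kernel, up to the remainder

$$
Q_1^2\left(\frac{M_2^2}{4z^2}-\frac{M_1M_2}{2z^2}\right).\tag{C1}
$$

The other terms give Eq. (14), apart from $A$ and $B$.

**Two bulk potentials.** The static two-loop part of Eq. (7) is

$$
2\langle W_{ij}\partial_i\varphi\,\partial_j\varphi\rangle-\tfrac12\langle U^2\varphi^2\rangle+2\langle U\varphi K^{-1}U\varphi\rangle .\tag{C2}
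$$

The solution of Eq. (6) consists of the standard pieces [13]

$$
W^{11}_{ij}=\frac{M_1^2n_1^in_1^j}{4s_1^2},\qquad W^{12}_{ij}=-M_1M_2\left(2\partial_{1(i}\partial_{2j)}-\delta_{ij}\partial_{1k}\partial_{2k}\right)\ln(s_1+s_2+r),
$$

and $W^{22}_{ij}$. There are four structures.

*Order $Q_1Q_2M_1^2$.* The static field of body 1 obeys $[(s^2-M_1^2)\phi']'=(s+M_1)^2\phi$. Writing $\phi/Q_1=Y-2M_1\Phi+M_1^2\Xi$ gives

$$
K\Xi=\frac{4\Phi}s-2Y\left(\frac1{s^2}+\frac1{s^3}+\frac1{s^4}\right).
$$

The first source is solved by the $g^2$ term of Eq. (B2) at $s'=0$. The second is solved by the last two terms of Eq. (16), since $K[e^sE_1(2s)/s]=-Y/s^2$. The sum has the falloff (2).

*Order $Q_1Q_2M_1M_2$.* Differentiating the logarithm gives $n_1^in_2^jW^{12}_{ij}=M_1M_2(1-\xi\eta^2)/(2s_1s_2)$. The first term of Eq. (C2) is therefore

$$
\frac8{z^3}\int d\xi\,d\eta\;e^{-z\xi}\,\frac{(1-\xi\eta^2)\left[1+z\xi+\frac14z^2(\xi^2-\eta^2)\right]}{(\xi^2-\eta^2)^2}.
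$$

After the $\eta$ integration, the integrand is $e^{-z\xi}$ times

$$
(1+z\xi)\left[\frac\Lambda2+\frac\Lambda{2\xi^3}-\frac1{\xi^2}-\frac1{\xi+1}\right]+\frac{z^2}4\left[\frac\Lambda\xi-\xi^2\Lambda+2\xi\right].
$$

The total coefficient of $\Lambda$ is $\frac12e^{-z\xi}+\frac14\partial_\xi[e^{-z\xi}(z\xi^2-z/\xi-1/\xi^2)]$. Integrating by parts and using $\int_1^\infty d\xi\,\Lambda e^{-z\xi}=2\Phi$ gives the first line of Eq. (17).

The remaining three terms of Eq. (17) are, in order,

$$
-2\left\langle\frac{Y_1Y_2}{s_1s_2}\right\rangle,\qquad4\left\langle\frac{Y_1}{s_1}K^{-1}\frac{Y_2}{s_2}\right\rangle,\qquad4\left\langle\frac{Y_2}{s_1}K^{-1}\frac{Y_1}{s_2}\right\rangle .
$$

The second is a convolution, and the Fourier transform of $Y/s$ is $4\pi\arctan(k)/k$. The third uses Eq. (B3).

*Order $Q_1^2M_1M_2$.* Only the monopole of $1/s_2$ about body 1 contributes. Solving Eq. (6) with this source gives the angular mean of $n_1^in_1^jW_{ij}^{12}/M_1M_2$,

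$$
p(s)=\begin{cases}-\dfrac1{6z^2}+\dfrac{s^2}{15z^4},&s<z,\\[2mm]\dfrac1{2s^2}-\dfrac1{3zs}-\dfrac{4z}{15s^3},&s>z.\end{cases}
$$

With $\langle Y_1'^2\rangle=-\frac32$, we find

$$
2\langle p\,Y_1'^2\rangle=\frac1{2z^2}+\frac{2(z+1)}{3z}\theta+\frac{e^{-2z}}{6z^2}+\frac{1-e^{-2z}}{6z^4}.
$$

The first term cancels against Eq. (C1). After removal of the $1/z$ term (Appendix A), the rest of Eq. (C2) is

$$
\int_z^\infty ds\left(\frac1s-\frac1z\right)\left[4se^{-s}\Phi(s)-\frac{e^{-2s}}s\right].
$$

The sum is Eq. (18).

*Order $Q_1^2M_2^2$.* The last term of Eq. (C2) is half the $g^2$ term of Eq. (B2) at coincident points. This is the first line of Eq. (19). The other two terms are

$$
\tfrac12\left\langle\left[(\mathbf n_1\cdot\mathbf n_2)^2Y_1'^2-Y_1^2\right]/s_2^2\right\rangle .
$$

At $s_1=zu$, the angular means of $z^2/s_2^2$ and $z^2(\mathbf n_1\cdot\mathbf n_2)^2/s_2^2$ are $\Lambda/2u$ and $(u^2-1)\Lambda/4u^3+1/2u^2$. Adding Eq. (C1) subtracts the value $\frac13$ of the latter at $u=0$. This gives the second line of Eq. (19).

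### 2. Scalar Contribution to the Quadrupole

**Terms without masses.** On the axis $\mathbf x=b\,\mathbf n$, with $w=\omega^2b^2$, Eq. (23) gives

$$
\begin{gathered}
\mathcal V=b^2\left(1-\tfrac27w+\tfrac2{63}w^2\right),\qquad\mathcal V_\lambda=\tfrac4{21}\omega b^3\left(1-\tfrac29w\right),\qquad\partial_\lambda\mathcal V_n=-\tfrac{16}{21}\omega b^2,\\
\mathcal W_{nn}=-\tfrac4{63}b^2w,\qquad\mathcal W_{\lambda\lambda}=\tfrac1{27}b^2w,\qquad\partial_j\mathcal W_{nj}=-\tfrac47bw .
\end{gathered}
$$

Thus $N_a$ changes by $-b_a^2(1+\frac{19}{42}w_a)$. For a pair $(a,b)$, define $c=(b_a+b_b)/2$, $d=b_a-b_b$, and the segment averages

$$
o_2=c^2+\frac{d^2}{12},\qquad o_4=c^4+\frac{c^2d^2}2+\frac{d^4}{80},\qquad o=\frac{c^2}6+\frac{d^2}{120}.
$$

Symmetrized in $a$ and $b$, Eq. (B1) gives

$$
\begin{aligned}
-\langle\mathcal VY_aY_b\rangle&=-Zo_2+\omega^2\left[\tfrac27Zo_4+8Z^{(2)}o\right],\\
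2\langle H\dot Y_a\dot Y_b\rangle&=u_{ab}\left(Yo_2-\tfrac23Z\right),\\
4\langle\mathcal V_i\dot Y_a\partial_iY_b\rangle&=\omega^2\left[\tfrac83Zc^2-\tfrac2{63}Y(12c^4-17c^2d^2-d^4)\right],\\
2\langle\mathcal W_{ij}\partial_iY_a\partial_jY_b\rangle&=\omega^2\left[\tfrac4{63}(1+z)Yo_4-Y\left(\tfrac27c^2d^2+\tfrac1{70}d^4\right)-8Zo\right],\\
2\langle HY_a\ddot Z_b\rangle&=-\left(\tfrac12u_{ab}Z+2\omega^2Z^{(2)}\right)o_2 .
\end{aligned}\tag{C3}
$$

Including the worldline factors, each ordered pair contributes $Q_aQ_b$ times

$$
\begin{aligned}
-Y\left(c^2+\tfrac14d^2\right)-Zo_2+\omega^2\Big[&Y\left(\tfrac{29}{126}c^4-\tfrac{17}{21}c^2d^2+\tfrac{319}{10080}d^4\right)\\
&+Z\left(\tfrac{115}{126}c^4+\tfrac{157}{252}c^2d^2+\tfrac{367}{10080}d^4\right)+(Z-Z^{(2)})\left(\tfrac23c^2+\tfrac1{10}d^2\right)\Big].
\end{aligned}
$$

For $a\ne b$, we have $c^2=(1-4\nu)r^2/4$ and $d^2=r^2$. This gives the first two lines of Eq. (25). For $a=b$, the counterterm leaves $\omega^2b_a^2/4$, which is the first term of Eq. (26).

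**Terms with one mass.** The bulk terms are

$$
-\langle UH\varphi^2\rangle+2\langle W^H_{ij}\partial_i\varphi\,\partial_j\varphi\rangle+4\langle U\varphi K^{-1}H\varphi\rangle .\tag{C4}
$$

The mass $M_c$ generates $W_{ij}^H=-M_c(2T_{(ij)}-\delta_{ij}T_{kk})$, where

$$
T_{ij}=\tfrac14\left\{n_c^i\left[\partial_jH(\mathbf x)+\partial_jH(\mathbf y_c)\right]-s_c\partial_{ij}H\right\}
$$

solves $\nabla^2T_{ij}=\partial_i(1/s_c)\,\partial_jH$. In addition, $N_1$ changes by $M_2(H_1+H_2)/r$, with $H_a=H(\mathbf y_a)$. We denote the axial derivatives of $H$ at body 1 by $(h_0,h_1,h_2)=(b_1^2,2b_1,2)$.

*Order $Q_1Q_2M_1$.* The azimuthal mean of $\bar H_2$ is $\sum_\ell\bar h_\ell s_1^\ell P_\ell$, with

$$
\bar h_0=h_0-\tfrac12zh_1+\tfrac16z^2h_2,\qquad\bar h_1=\tfrac12h_1-\tfrac16zh_2,\qquad\bar h_2=\tfrac16h_2 .
$$

The worldline factors give $(Y/z+2\Phi)(H_1+H_2)+YH_1/z+Y\bar h_0$.

For $c=1$, the vector $W_{ij}^Hn_1^j/M_1=-\frac12\partial_iH(\mathbf y_1)+\frac14s_1^j\partial_{ij}H$ is divergence free. We use this to integrate the stress term by parts. The three terms of Eq. (C4) are then

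$$
\begin{gathered}
-2h_0\Phi-2h_1\Phi_1^0-h_2\Phi_2^1,\\
2h_1\left(\Phi_1^0+2\Phi_1^{-1}+2\Phi_1^{-2}\right)-h_2\left(\Phi_2^1+2\Phi_2^0+2\Phi_2^{-1}\right),\\
2h_0Z+h_1\Phi_1^1+\tfrac13h_2\Phi_2^2+2\sum_{\ell=0}^2\bar h_\ell\left[(\ell-z\partial_z)\Phi_\ell^{\ell-1}-\Phi_\ell^\ell\right].
\end{gathered}
$$

The total is

$$
\begin{aligned}
&h_0\left[3Y/z+Y+2\Phi-2z^2\chi+(4+2z)Z\right]\\
&+h_1\left[(z+z^3)\chi-z\Phi-3Y-(5+2z+z^2)Z\right]\\
&+h_2\left[3\kappa+\tfrac23z^2\Phi-\tfrac13z^4\chi+\tfrac16(2z^3+4z^2+z-4)Z\right].
\end{aligned}
$$

Adding $1\leftrightarrow2$ gives the $\gamma$ term of Eq. (25).

*Order $Q_1^2M_2$.* Let $\tilde h=2h_1-zh_2$. The worldline factors and the counterterm give $\frac14\tilde h+2h_0\theta$. The first and third terms of Eq. (C4) give

$$
h_0\left(2\Theta_0^1-\Theta_0^0\right)+h_1\left(\Theta_1^2-\Theta_1^1\right)+h_2\left(\tfrac13\Theta_2^3-\tfrac12\Theta_2^2\right).
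$$

Expanding $s_2$ in Legendre polynomials, the angular mean of $n_1^in_1^jW_{ij}^H/M_2$ is

$$
p_H(s)=\begin{cases}\tilde h\left(\dfrac1{12}+\dfrac{s^2}{60z^2}\right)+h_2\left(\dfrac{s^4}{140z^3}-\dfrac{s^2}{20z}\right),&s<z,\\[3mm]\tilde h\left(\dfrac z{6s}-\dfrac{z^3}{15s^3}\right)+h_2\left(\dfrac{2z^4}{35s^3}-\dfrac{z^2}{10s}\right),&s>z.\end{cases}
$$

The stress term is therefore

$$
2\langle p_HY_1'^2\rangle=\tilde h\left(\frac{z\psi}2-\frac{z\theta}3-\frac14\right)+h_2\left[\frac{z^2\theta}5+\frac{3\psi}{10}-\frac1{8z}+\frac{2z+3}{40z}e^{-2z}\right].
$$

The sum of these three contributions is the $\gamma$ term of Eq. (26).

### 3. Gravitational Contribution to the Quadrupole

Equation (4) gives the one-body terms $\sum_aM_ab_a^2(1+\frac{19}{42}w_a+\frac{515}{1512}w_a^2)$ and the 1PN term $-M_1M_2(b_1^2+b_2^2)/r$.

The velocity-dependent two-body terms follow from the massless form of Eq. (B1), in which $Y\to1/r$, $Z\to-r/2$ and $z\to0$. In units of $M_1M_2\omega^2/r$, they are:

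| Origin | Value |
|---|---|
| $V^2$ and $VV_i$ terms of Eq. (4) | $\frac{317}{21}c^4+\frac{127}7c^2d^2+\frac{23}{336}d^4$ |
| First three vertices of Eq. (5), external field undifferentiated (lines 2–4 of Eq. (C3)) | $\frac{86}{63}c^4-\frac37c^2d^2-\frac{53}{504}d^4$ |
| Same vertices, external field differentiated | $-\frac{10}3d^4$ |
| Last vertex, external field in $V$ | $d^4-16c^4$ |
| Last vertex, external field in $V_i$ | $-\frac{32}3c^2d^2-\frac89d^4$ |
| Sum | $\frac{29}{63}c^4+\frac{148}{21}c^2d^2-\frac{365}{112}d^4$ |

At static order $M_1^2M_2$, the worldline vertices give $(b_1^2+\frac12b_2^2)/r^2$. The massless limits of the two stress terms of Appendix C2 give $-2h_1/r-h_2/3$ and $-h_2/6$. Adding $1\leftrightarrow2$ and collecting all terms yields Eq. (24).

### 4. Higher Multipoles

For the octupole, we take a corotating harmonic cubic $H$ with azimuthal number $m$, normalized to $b^3$ on the axis. On the axis, $\mathcal V=b^3(1-m^2w/18)$ and $\mathcal V_\lambda=m^2\omega b^4/36$. Equations (4) and (B1) give

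$$
I_{3m}=\sum_aM_ab_a^3(1+\kappa_mw_a)-\frac{M_1M_2}r(b_1^3+b_2^3)-Q_1Q_2Y\left[b_1^3+b_2^3+\frac{z(b_1^4-b_2^4)}{4r}\right].
$$

For the current quadrupole, let $\boldsymbol{\mathcal A}=\nabla(x_nx_3)\times\mathbf x$, where $x_3$ is the coordinate normal to the orbit. The external field is

$$
\mathcal V_i=-\tfrac14\left(1+\tfrac1{14}R^2\partial_t^2\right)\mathcal A_i,\qquad\mathcal W_{ij}=\tfrac5{56}\left[x_{(i}\dot{\mathcal A}_{j)}-\tfrac15R^2\partial_{(i}\dot{\mathcal A}_{j)}\right].
$$

The same vertices as before give

$$
\frac{J_{21}}\omega=\sum_aM_ab_a^3\left(1+\tfrac{11}{28}w_a\right)+\left(\frac{M_1M_2}r+Q_1Q_2Y\right)\left(b_1b_2c-b_1^3-b_2^3\right)+6M_1M_2\,cr .
$$

In both moments, the $Q_a^2$ terms cancel against $L_{\rm ct}$. Varying with respect to $r$ and $\zeta$, and inserting Eq. (20), gives Eq. (29).
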